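\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\bb}{\mathbf b}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathbf D}
\newcommand{\hu}{\widehat{\bu}}
\newcommand{\hv}{\widehat{\bv}}
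\newcommand{\hw}{\widehat{\bw}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\cst}{\mathsf c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\tE}{\widetilde E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\intb}{\int_{\Om,\Ga}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A bulk-surface NSCH model with degenerate mobilities]{A bulk-surface Navier--Stokes--Cahn--Hilliard model with degenerate mobilities: Existence of weak solutions}
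\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions to the bulk-surface Navier--Stokes--Cahn--Hilliard system of Knopf and Stange, in two and three dimensions, for mobilities that may vanish in the pure phases. The mobilities need only be bounded below by a multiple of $(1-s^2)^n$. Here $n<3$ if the phase-fields are coupled by a Robin or Neumann condition, and $n\le2$ if they are coupled by a trace condition. All exchange rates, all densities and all initial data of finite energy are allowed, and the potentials need be neither singular nor comparable. The usual entropy estimate is replaced by elliptic estimates at fixed time, and the momentum carried by the exchanged mass is controlled through fractional time regularity of the velocity.
\end{abstract}

\maketitle

\section{Introduction}

In a diffuse interface model, a mixture of two fluids is described by a phase-field that is close to $\pm1$ in the pure components and changes continuously across a thin layer. For incompressible fluids of different densities, the standard model is that of Abels, Garcke and Gr\"un \cite{AGG}. Its classical boundary conditions fix the contact angle and allow neither slip nor exchange of material with the wall. Dynamic boundary conditions lift these restrictions \cite{GK}. With biological membranes in mind, Knopf and Stange \cite{KS} went further and treated the boundary as a viscous two-phase fluid in its own right.

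Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Ga$ and outer normal $\n$, and put $Q=\Om\times(0,\infty)$, $\Sigma=\Ga\times(0,\infty)$. The model of \cite{KS} consists of the bulk equations
\begin{subequations}\label{sys}
\begin{align}
&\partial_t(\rho\bv)+\Div\big(\bv\otimes(\rho\bv+\rho'\bj)\big)-\Div(2\nu_\Om\D\bv)+\nabla p=-\Div(\nabla\phi\otimes\nabla\phi),\qquad\Div\bv=0,\\
&\partial_t\phi+\Div(\phi\bv+\bj)=0,\qquad \bj=-m_\Om(\phi)\nabla\mu,\qquad\mu=-\Delta\phi+F'(\phi)
\end{align}
in $Q$, and of the following equations on $\Sigma$:
\begin{align}
&\partial_t(\sigma\bw)+\Div_\Ga\big(\bw\otimes(\sigma\bw+\sigma'\bj_\Ga)\big)-\Div_\Ga(2\nu_\Ga\D_\Ga\bw)+\nabla_\Ga q\nonumber\\
&\qquad=-\Div_\Ga(\nabla_\Ga\psi\otimes\nabla_\Ga\psi)-2\nu_\Om[\D\bv\,\n]_\tau+\tfrac12(\rho'+\beta\sigma')r\bw+\alpha\partial_\n\phi\nabla_\Ga\psi-\gamma\bw,\\
&\Div_\Ga\bw=0,\qquad\bv=\bw,\qquad\bv\cdot\n=0,\qquad r=\bj\cdot\n,\\
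&\partial_t\psi+\Div_\Ga(\psi\bw+\bj_\Ga)=\beta r,\qquad\bj_\Ga=-m_\Ga(\psi)\nabla_\Ga\theta,\qquad\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\partial_\n\phi,\\
&K\partial_\n\phi=\alpha\psi-\phi,\qquad Lr=\mu-\beta\theta.\label{sys:KL}
\end{align}
\end{subequations}
Here $\bv,\bw$ are the velocities, $p,q$ the pressures, $\phi,\psi$ the phase-fields and $\mu,\theta$ the chemical potentials. The densities $\rho=\rho(\phi)$ and $\sigma=\sigma(\psi)$ are affine functions with slopes $\rho'$ and $\sigma'$. The viscosities $\nu_\Om(\phi)$, $\nu_\Ga(\psi)$ and the friction coefficient $\gamma(\phi,\psi)$ are positive, and $\D$, $\D_\Ga$ denote symmetric gradients. We call $r$ the \emph{exchange flux}. The parameters $K,L$ range over $[0,\infty]$, where $K=\infty$ means $\partial_\n\phi=0$ and $L=\infty$ means $r=0$.

Set $\chi(K)=1/K$ for $0<K<\infty$ and $\chi(0)=\chi(\infty)=0$. Smooth solutions dissipate the energy $E^K_{\rm tot}=E_{\rm kin}+E^K_{\rm free}$, where
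\begin{align*}
E_{\rm kin}&=\int_\Om\tfrac12\rho|\bv|^2+\int_\Ga\tfrac12\sigma|\bw|^2,\\
E^K_{\rm free}&=\int_\Om\Big(\tfrac12|\nabla\phi|^2+F(\phi)\Big)+\int_\Ga\Big(\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac12\chi(K)(\alpha\psi-\phi)^2\Big).
\end{align*}

\medskip\noindent
\textbf{Goals and novelties of this paper.}
Global weak solutions to \eqref{sys} were constructed in \cite{KS} for constant mobilities. Stange \cite[Theorem~3.3]{St} extended this to mobilities that are bounded away from zero. His theorem requires singular potentials satisfying the domination condition $|F'(\alpha s)|\le C(1+|G'(s)|)$ and, if $L=0$, the relation $\beta\sigma'=-\rho'$.

Mobilities that vanish in the pure phases, such as $1-s^2$ and $(1-s^2)^2$, are standard in the modeling of phase separation, and they are not covered by these results. We prove existence whenever
\[
m_\Om(s),\,m_\Ga(s)\ge m_*(1-s^2)^n,\qquad\text{with }n<3\text{ if }K>0\quad\text{and}\quad n\le2\text{ if }K=0.
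\]
We assume no singularity of the potentials, no domination condition and no relation between the densities. The initial data only need finite energy.

For classical boundary conditions, degenerate mobilities were treated by Elliott and Garcke \cite{EG} and, with flow and for the mobility $1-s^2$, by Abels, Depner and Garcke \cite{ADG}. Both works use an entropy $S$ with $S''=1/m$. For \eqref{sys}, the entropy balance contains boundary integrals of $r\,(\beta S_\Ga'(\psi)-S_\Om'(\phi))$ and $\mu\,\partial_\n\phi$, which the energy does not control. The closest bulk-surface result known to us is due to Fagioli et al.\ \cite{Fa}. It concerns a model without flow in which the exchange rate and the normal derivative carry the mobilities as factors, so that the entropy method applies. We keep the coupling conditions \eqref{sys:KL} and use no entropy. The proof has three ingredients.

First, we differentiate the elliptic system for $(\phi,\psi)$ along the boundary and test with truncated derivatives. A Hardy-type inequality, in the spirit of Lions and Villani \cite{LV}, then absorbs the degenerate weight for $n\le2$. This estimate is uniform in $K$ and makes the phase-fields continuous up to the boundary at almost every time.

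Second, for $K>0$ and $2<n<3$ we prove a truncated version of the inequalities of Bernis \cite{Be} and Gr\"un \cite{Gr}, which tolerates the Robin condition and non-convex domains. The way the integrations by parts are combined is modeled on \cite{DGG,Gr}. Elliptic estimates were also used in place of the entropy by Conti, Giorgini and Ricchi \cite{CGR}, for a Neumann problem on convex domains.

Third, for $L=0$ the exchange flux is only a distribution, of order $-\frac14$ in time, and it multiplies $\bw$. We show that the velocity has $\frac27$ of a time derivative. For this we adapt the method of time translations for density-dependent flows, see \cite{Si2}.

The cases $n\ge3$, and $2<n<3$ with $K=0$, remain open. For $n>3$ the compactness property on which our proof rests is false, see Remark~\ref{rem:sharp}.

\medskip\noindent
\textbf{Structure of this paper.}
Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:main} contains the notion of solution and the results. The elliptic estimates are derived in Section~\ref{sec:static}, and the existence theorem is proved in Section~\ref{sec:ex}. Section~\ref{sec:pure} deals with the exchange flux in the pure phases. Three auxiliary lemmas are proved in the Appendix.

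\section{Functional framework and preliminaries}\label{sec:pre}

\subsection{Bulk-surface pairs}
We combine bulk and surface quantities into pairs:
\begin{gather*}
\bu=(\bv,\bw),\quad\Phi=(\phi,\psi),\quad\sM=(\mu,\theta),\quad\sJ=(\bj,\bj_\Ga),\quad Z=(\zeta,\zeta_\Ga),\quad\hu=(\hv,\hw),\\
\varrho=(\rho,\sigma),\quad m=(m_\Om,m_\Ga),\quad\nu=(\nu_\Om,\nu_\Ga),\quad W=(F,G).
\end{gather*}
Products, functions, inequalities and derivatives act componentwise. In the second component, $\nabla$ is the surface gradient, which is covariant for tangential fields. We write $\intb(f,f_\Ga)=\int_\Om f+\int_\Ga f_\Ga$.

Let $\cL^p=L^p(\Om)\times L^p(\Ga)$ and $\cH^j=H^j(\Om)\times H^j(\Ga)$. The space $\cH^1_{K,\alpha}$ equals $\cH^1$ if $K>0$, and it is the subspace defined by $\zeta|_\Ga=\alpha\zeta_\Ga$ if $K=0$. The space $\cH^1_{L,\beta}$ is defined in the same way. We put $\cA_K=\{\Phi\in\cH^1_{K,\alpha}:|\Phi|\le1\}$.

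Let $\cV^0$ be the space of pairs of divergence-free $L^2$ fields with vanishing normal components. For $j\ge1$, let $\cV^j=\{\bu\in\cV^0\cap\cH^j:\bv|_\Ga=\bw\}$. Note that $\cV^3\subset C^1$. We use Korn's inequality \cite[Lemma~5.1]{KS}:
\begin{equation}\label{korn}
\norm{\bu}_{\cH^1}\le C\big(\norm{\D\bu}_{\cL^2}+\norm{\bw}_{L^2(\Ga)}\big)\qquad\text{for }\bu\in\cV^1.
\end{equation}

We fix a smooth function $\dd$ on $\overline\Om$ that is positive in $\Om$ and equals the distance to $\Ga$ in a collar $\{\dd<d_0\}$, $d_0\le1$. In this collar, $\dd$ and the nearest-point projection $\Pi$ serve as coordinates. We also fix a smooth $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ near $0$ and support in $[0,d_0)$. Set
\[
\bN=-\nabla\dd,\qquad X_0=\dd\,\bN,\qquad X_i=e_i-N_i\bN\quad(1\le i\le d).
\]
Vector fields are identified with directional derivatives, so that
\begin{equation}\label{split}
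\nabla\phi=\sum_{i=1}^d(X_i\phi)e_i+(\bN\phi)\bN,\qquad\nabla_\Ga\psi=\sum_{i=1}^d(X_i\psi)e_i.
\end{equation}
For $i\ge1$, the field $X_i$ is tangential to $\Ga$ and constant along normals in the collar. Hence $\Div X_i=\Div_\Ga X_i$ on $\Ga$.

\subsection{A space for the exchange flux}
Write $\delta_hf(t)=f(t+h)-f(t)$. The space $\cY=H^{1/4}(\R;L^2(\Ga))\cap L^2(\R;H^{1/2}(\Ga))$ is normed by
\[
\norm f_\cY^2=\norm f^2_{L^2(\R;H^{1/2}(\Ga))}+\int_0^1\tau^{-3/2}\norm{\delta_\tau f}^2_{L^2(\Ga\times\R)}\,d\tau.
\]
Let $\cY_T$ be the closure of $C_c^\infty(\Ga\times(0,T))$ in $\cY$. Since $\frac27>\frac14$, interpolation and dominated convergence give
\begin{equation}\label{Yconv}
f_k\to0\text{ in }L^2(\Ga\times\R),\quad\norm{f_k}_{L^2(\R;H^1(\Ga))}+\sup_{0<h\le1}h^{-2/7}\norm{\delta_hf_k}_{L^2(\Ga\times\R)}\le C\quad\Longrightarrow\quad f_k\to0\text{ in }\cY.
\end{equation}

\subsection{Conserved masses}
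Let $\cK$ be the finite-dimensional space of locally constant pairs $\cst=(c_\Om,c_\Ga)$, subject to $c_\Om=\beta c_\Ga$ on $\Ga$ if $L<\infty$. The quantities $\intb\cst\Phi$, $\cst\in\cK$, are conserved by \eqref{sys}. Put $|\sM|_L=\norm{\nabla\sM}_{\cL^2}+\norm{\mu-\beta\theta}_{L^2(\Ga)}$, where the last term is omitted if $L=\infty$. The next lemma is a variant of a standard argument.

\begin{lemma}\label{lem:mean}
Let $\eps,B>0$, $\norm\Phi_{\cL^2}\le B$ and $\sM\in\cH^1$. Assume that $\intb\cst\Phi\le(1-\eps)\intb|\cst|$ for all $\cst\in\cK$, and that $\intb\sM(Z-\Phi)\le B(1+\norm Z_{\cH^1}^2)$ for all $Z\in\cA_0$. Then $\norm\sM_{\cH^1}\le C(\eps,B)(1+|\sM|_L)$.
\end{lemma}

\begin{proof}
Let $\cst$ be the orthogonal projection of $\sM$ onto $\cK$. Poincar\'e's inequality gives $\norm{\sM-\cst}_{\cH^1}\le C|\sM|_L$. Modify the bulk component of $\sgn\cst$ in a thin collar to obtain $Z\in\cA_0$ with $\intb\cst Z\ge(1-\frac\eps2)\intb|\cst|$ and $\norm Z_{\cH^1}\le C(\eps)$. Then $\frac\eps2\intb|\cst|\le\intb\cst(Z-\Phi)\le C(1+|\sM|_L)$.
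\end{proof}

\section{Main results}\label{sec:main}

\subsection{Main assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with smooth boundary.
\item $K,L\in[0,\infty]$, $\alpha\in[-1,1]$ and $\beta\in\R$.
\item $\rho$ and $\sigma$ are affine and positive on $[-1,1]$. The functions $\nu_\Om,\nu_\Ga\in C([-1,1])$ and $\gamma\in C([-1,1]^2)$ are positive.
\item\label{A4} $m_\Om,m_\Ga\in C([-1,1])$, and $m(s)\ge m_*(1-s^2)^n$ for some $m_*>0$ and $n\ge0$. Here $n<3$ if $K>0$, and $n\le2$ if $K=0$.
\item\label{A5} $F,G\in C([-1,1])\cap C^1(-1,1)$, and both components of $W_0(s)=W(s)+\frac c2s^2$ are convex for some $c>0$.
\end{enumerate}
Flory--Huggins, polynomial and double-obstacle potentials are admissible in any combination. We write
\[
a_K(\Phi,Z)=\intb\nabla\Phi\cdot\nabla Z+\chi(K)\int_\Ga(\alpha\psi-\phi)(\alpha\zeta_\Ga-\zeta).
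\]
The convex part of the free energy is $\tE^K(\Phi)=\frac12a_K(\Phi,\Phi)+\intb W_0(\Phi)$ for $\Phi\in\cA_K$, and $+\infty$ elsewhere in $\cL^2$.

\subsection{Existence of weak solutions}
Where a mobility vanishes, the chemical potential need not be finite. As in the theory of Bernis and Friedman \cite{BF}, the constitutive laws are therefore imposed away from the pure phases. For continuous $\Phi\in\cA_K$, consider the relatively open sets
\[
\Om_\Phi=\{x\in\overline\Om:|\phi(x)|<1\},\qquad\Ga_\Phi=\{x\in\Ga:|\psi(x)|<1\}.
\]
Let $\Ga^{\rm ex}_\Phi=\Om_\Phi\cap\Ga_\Phi$ if $\beta\ne0$, and $\Ga^{\rm ex}_\Phi=\Om_\Phi\cap\Ga$ if $\beta=0$. Membership in $H^1_{\rm loc}(\Om_\Phi)$ includes $H^1$-regularity up to the points of $\Om_\Phi\cap\Ga$. We call $\sM\in H^1_{\rm loc}(\Om_\Phi)\times H^1_{\rm loc}(\Ga_\Phi)$ the \emph{chemical potential of $\Phi$} if
\begin{equation}\label{chem}
\intb\sM Z=a_K(\Phi,Z)+\intb W'(\Phi)Z\quad\text{for all }Z\in\cH^1_{K,\alpha}\text{ compactly supported in }\Om_\Phi\times\Ga_\Phi.
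\end{equation}
This determines $\sM$. Indeed, if $K=0$, then $\Ga_\Phi\subset\Om_\Phi$, so every $\zeta_\Ga\in C_c^\infty(\Ga_\Phi)$ is the second component of an admissible $Z$.

Finally, let $\sQ=\varrho\bu+\varrho'\sJ$, $\kappa=\frac12(\beta\sigma'-\rho')$, and
\begin{equation}\label{defN}
\cN(\hu)=\intb\big(\bu\otimes\sQ-2\nu(\Phi)\D\bu+\nabla\Phi\otimes\nabla\Phi\big):\nabla\hu-\int_\Ga\gamma(\phi,\psi)\,\bw\cdot\hw.
\end{equation}

\begin{definition}\label{def}
Let $\bu_0\in\cV^0$ and $\Phi_0\in\cA_K$. We call $(\bu,\Phi,\sJ,r)$ a global weak solution to \eqref{sys} if the following holds for all $T>0$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The maps $\bu:[0,\infty)\to\cV^0$ and $\Phi:[0,\infty)\to\cA_K\subset\cH^1$ are bounded and weakly continuous, with $\bu(0)=\bu_0$ and $\Phi(0)=\Phi_0$. Moreover, $\bu\in L^2(0,\infty;\cV^1)$ and $\one_{(0,T)}\bw\in\cY$.
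\item We have $\sJ=\sqrt{m(\Phi)}\,\sA$ with $\sA\in L^2(0,\infty;\cL^2)$. The distribution $r$ on $\Sigma$ belongs to $\cY_T'$. If $L>0$, then $r\in L^2(\Sigma)$, and $r=0$ if $L=\infty$.
\item For all $\hu\in C_c^\infty(0,\infty;\cV^3)$ and $Z\in C_c^\infty(0,\infty;\cH^1)$,
\begin{align}
-\int_0^\infty\!\!\intb\varrho(\Phi)\bu\cdot\partial_t\hu&=\int_0^\infty\cN(\hu)+\kappa\langle r,\bw\cdot\hw\rangle,\label{wf:u}\\
-\int_0^\infty\!\!\intb\Phi\,\partial_tZ&=\int_0^\infty\!\!\intb(\Phi\bu+\sJ)\cdot\nabla Z+\langle r,\beta\zeta_\Ga-\zeta\rangle.\label{wf:phi}
\end{align}
\item For almost every $t$, $\Phi(t)$ is continuous and has a chemical potential $\sM(t)$, and
\begin{equation}\label{laws}
\sJ=-m(\Phi)\nabla\sM\ \text{ a.e.\ in }\Om_\Phi\times\Ga_\Phi,\qquad Lr=\mu-\beta\theta\ \text{ a.e.\ on }\Ga^{\rm ex}_\Phi\ \text{ if }L<\infty.
\end{equation}
For $L=0$, the last condition means $\mu=\beta\theta$.
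\item For $s=0$ and all $t\ge s$,
\begin{equation}\label{EI}
E^K_{\rm tot}(t)+\int_s^t\Big(\intb\big(2\nu|\D\bu|^2+|\sA|^2\big)+\int_\Ga\big(\gamma|\bw|^2+Lr^2\big)\Big)\le E^K_{\rm tot}(s),
\end{equation}
where $Lr^2$ is omitted if $L\in\{0,\infty\}$.
\end{enumerate}
\end{definition}

\begin{remark}
Equation \eqref{wf:phi} identifies $r$ with the normal trace of $\bj$ and implies the mass conservation laws. The coefficient $\kappa$ results from adding $\frac12(\rho'+\beta\sigma')$ in the surface equation to the boundary contribution $-\rho'$ of $\Div(\bv\otimes\rho'\bj)$. The weak formulation displayed in \cite{St} differs from \eqref{wf:u} in some signs, including the relative sign of $\rho'$ and $\beta\sigma'$. We use the version that follows from \eqref{sys} and agrees with the energy law. No relation between $\rho'$ and $\beta\sigma'$ is assumed below.
\end{remark}

\begin{theorem}\label{thm}
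Assume \ref{A1}--\ref{A5}. For all $\bu_0\in\cV^0$ and $\Phi_0\in\cA_K$, system \eqref{sys} has a global weak solution with the following additional properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item $\int_0^T\norm{\delta_h\bu}_{\cL^2}^2\le C_Th^{4/7}$ for all $T>0$ and $0<h\le1$.
\item If $K>0$, then $\nabla\Phi\in L^6(0,T;\cL^6)$ for all $T>0$, and \eqref{EI} also holds for almost all $s>0$.
\item Suppose that $m>0$ on $[-1,1]$ and
\begin{equation}\label{mass}
\intb\cst\,\Phi_0<\intb|\cst|\qquad\text{for all }\cst\in\cK\setminus\{0\}.
\end{equation}
Then $\sM$ extends to an element of $L^2_{\rm uloc}([0,\infty);\cH^1_{L,\beta})$, the laws \eqref{laws} hold a.e.\ in $Q$ and on $\Sigma$, and $\sM+c\Phi\in\partial\tE^K(\Phi)$ for a.e.\ $t$. Moreover, for $s=0$ and almost all $s>0$, and all $t\ge s$,
\begin{align}
E_{\rm kin}(t)+\int_s^t\Big(\intb2\nu|\D\bu|^2+\int_\Ga\gamma|\bw|^2\Big)&\le E_{\rm kin}(s)-\int_s^t\!\!\intb\Phi\bu\cdot\nabla\sM,\label{EIkin}\\
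E^K_{\rm free}(t)+\int_s^t\Big(\intb m|\nabla\sM|^2+\chi(L)\int_\Ga(\mu-\beta\theta)^2\Big)&\le E^K_{\rm free}(s)+\int_s^t\!\!\intb\Phi\bu\cdot\nabla\sM.\label{EIfree}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
If $\Ga$ is connected, \eqref{mass} follows from the mean value conditions of \cite{St}. For the potentials considered there, the inclusion in (c) is equivalent to $\Phi\in\cH^2$, $W'(\Phi)\in\cL^2$, and the pointwise validity of the equations for $\mu,\theta$ and of $K\partial_\n\phi=\alpha\psi-\phi$, see \cite[Proposition~4.3]{St} and \cite{GKS}. Thus (c) recovers \cite[Theorem~3.3]{St}, for smooth domains and test functions in $\cV^3$, without the condition on the densities. Without domination, the inclusion is a variational inequality, as in \cite{MZ}.

If both mobilities vanish at $\pm1$, then (ii) and (iv) determine $\sJ$ almost everywhere in terms of $\Phi$. If a mobility is positive at an endpoint and (c) does not apply, we claim no constitutive law on the corresponding pure set.
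\end{remark}

For the usual degenerate mobilities, the exchange flux is also determined where \eqref{laws} does not apply.

\begin{proposition}\label{prop:pure}
In the setting of Theorem~\ref{thm}, let $0<L<\infty$, and let $K>0$ or $\beta\ne0$. Assume that \ref{A4} holds with $n\ge1$ and that $m(s)\le m^*(1-s^2)^n$ for some $m^*$. Then the solution constructed below satisfies $r=0$ a.e.\ on $\Ga\setminus\Ga^{\rm ex}_{\Phi(t)}$ for a.e.\ $t$.
\end{proposition}

\section{Compactness of states with bounded dissipation}\label{sec:static}

Time plays no role in this section. For $K\in(0,\infty]$, a \emph{state with parameter $K$} is a pair $(\Phi,\sM)\in\cH^1\times\cH^1$ with $\sM+c\Phi\in\partial\tE^K(\Phi)$. We put
\[
D=\Big(\intb(1-\Phi^2)^n|\nabla\sM|^2\Big)^{1/2}.
\]
Constants may depend on an upper bound for $\norm\Phi_{\cH^1}$, but not otherwise on the state.

Extend $W_0$ by $+\infty$ outside $[-1,1]$, and let $W_{0,\lambda}$ be its Moreau--Yosida approximation. It is convex, has a Lipschitz derivative, and increases to $W_0$ as $\lambda\searrow0$. Let $\tE^K_\lambda$ be the corresponding functional on $\cH^1$.

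Given a state, put $\mathsf h=(h,h_\Ga)=\sM+(c+1)\Phi$. Then $\Phi$ minimizes $I(Z)=\tE^K(Z)+\intb(\frac12Z^2-\mathsf hZ)$. Let $\Phi_\lambda$ minimize the functional $I_\lambda$ built from $\tE^K_\lambda$. By monotonicity and lower semicontinuity, $\min I_\lambda\to\min I$. Uniform convexity gives $\frac12\norm{\Phi_\lambda-\Phi}_{\cH^1}^2\le\min I-\min I_\lambda$, so $\Phi_\lambda\to\Phi$ in $\cH^1$. With the increasing Lipschitz functions $(f,f_\Ga)=\mathrm{id}+W'_{0,\lambda}$, we have
\begin{equation}\label{reg}
-\Delta\phi_\lambda+f(\phi_\lambda)=h,\qquad-\Delta_\Ga\psi_\lambda+f_\Ga(\psi_\lambda)+\alpha\partial_\n\phi_\lambda=h_\Ga,\qquad\partial_\n\phi_\lambda=\chi(K)(\alpha\psi_\lambda-\phi_\lambda).
\end{equation}
Linear elliptic regularity yields $\Phi_\lambda\in\cH^3\subset C^1$.

\subsection{Tangential estimates}
Let $T_\eta(s)=\sgn(s)(|s|-\eta)_+$. Put $a=|\alpha|$ if $\alpha\ne0$, and $a=1$ otherwise.

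\begin{lemma}\label{lem:tan}
For every state, $\Phi_\lambda\to\Phi$ uniformly. Now let $1\le n\le2$ and $0<\eta\le1$, and let $\Xi$ be one of the pairs
\[
\big(T_{a\eta}(X_i\phi),T_\eta(X_i\psi)\big)\quad(1\le i\le d),\qquad\big(T_{a\eta}(X_0\phi),0\big),\qquad\big(T_{1+3\chi(K)}(\bN\phi),0\big).
\]
Then, with $C$ independent of $K$ and $\eta$,
\begin{equation}\label{tan}
\norm\Xi_{\cH^1}\le C(1+D)\,\eta^{-\frac{2(n-1)}{4-n}},\qquad\norm{(1-\Phi^2)^{-1}\Xi}_{\cL^2}\le C\eta^{-1}\norm\Xi_{\cH^1}.
\end{equation}
\end{lemma}

Here $\Xi=0$ a.e.\ where $|\Phi|=1$, and the quotient is understood to vanish there.

\begin{proof}
\emph{Step 1: A linear estimate.} Let $X=X_i$ with $i\ge1$. For smooth $\Xi=(\xi,\xi_\Ga)$, test \eqref{reg} with $Z=-\Div(\Xi X)$. Since $X$ is tangential, integration by parts along $X$ produces no boundary terms. Moreover, $\zeta|_\Ga=-\Div_\Ga(\xi X)$, because $\Div X=\Div_\Ga X$ on $\Ga$. We obtain
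\begin{equation}\label{diff}
a_K(X\Phi_\lambda,\Xi)+\intb(f,f_\Ga)'(\Phi_\lambda)\,X\Phi_\lambda\,\Xi=\intb X\mathsf h\,\Xi+O\big(\norm{\nabla\Phi_\lambda}_{\cL^2}\norm\Xi_{\cH^1}\big).
\end{equation}
The last term is the commutator. In the bulk it equals $\int_\Om(2\D X\,\nabla\phi_\lambda\cdot\nabla\xi+\xi\,\nabla\phi_\lambda\cdot\nabla\Div X)$, and on $\Ga$ it has the same form. In particular, it does not involve $K$. By density, \eqref{diff} holds for all $\Xi\in\cH^1$.

Choose $\Xi=\Xi_\lambda=(T_{a\eta}(X\phi_\lambda),T_\eta(X\psi_\lambda))$. The second term in \eqref{diff} is non-negative. Since $\alpha T_\eta(s)=T_{a\eta}(\alpha s)$ and $T_{a\eta}$ is monotone, so is the coupling term in $a_K$. As $\norm{\Xi_\lambda}_{\cL^2}\le C$, we find
\begin{equation}\label{lin}
\norm{\Xi_\lambda}_{\cH^1}^2\le C+C\intb|\nabla\sM|\,|\Xi_\lambda|.
\end{equation}
For an arbitrary smooth field $X$, the same computation applies in the bulk alone, without boundary terms, if $\xi\in H^1_0(\Om)$. This proves \eqref{lin} for $X=X_0$, which vanishes on $\Ga$.

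Taking $\eta=1$, we see that $X_i\phi_\lambda$, $0\le i\le d$, and $\nabla_\Ga\psi_\lambda$ are bounded in $L^6$ as $\lambda\to0$. By Lemma~\ref{lem:hold} and Morrey's inequality, $\Phi_\lambda\to\Phi$ uniformly. Consequently $|\partial_\n\phi_\lambda|\le3\chi(K)$ for small $\lambda$. Hence $T_{1+3\chi(K)}(\bN\phi_\lambda)\in H^1_0(\Om)$, and \eqref{lin} also holds for the third type of pair. Letting $\lambda\to0$, we obtain $\Xi\in\cH^1$ and \eqref{lin} for $\Xi$ in all cases.

\emph{Step 2: A Hardy inequality.} We treat the bulk component; the surface component is identical. Let $2\le q\le4$, $\delta>0$, $B(s)=s/(1+\delta-s^2)$ and $\omega=1+\delta-\phi^2$. Then $|B(\phi)|\le\omega^{-1}$ and $B'(\phi)\ge\omega^{-2}$. Where $\xi\ne0$, the functions $X\phi$ and $\xi$ have the same sign, and $|X\phi|\ge(a\eta)^{2-q/2}|\xi|^{q/2-1}$. Since $X$ is tangential or $\xi\in H_0^1(\Om)$,
\begin{align*}
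(a\eta)^{2-q/2}\int_\Om\omega^{-2}|\xi|^q&\le\int_\Om X(B(\phi))\,|\xi|^{q/2}\xi=-\int_\Om B(\phi)\Div\big(|\xi|^{q/2}\xi X\big)\\
&\le C\Big(\int_\Om\omega^{-2}|\xi|^q\Big)^{1/2}\norm\xi_{H^1(\Om)}.
\end{align*}
The integration by parts is justified because $\xi\in L^6$. Letting $\delta\to0$ gives
\begin{equation}\label{hardy}
\intb(1-\Phi^2)^{-2}|\Xi|^q\le C\eta^{q-4}\norm\Xi_{\cH^1}^2.
\end{equation}
For $q=2$, this is the second estimate in \eqref{tan}. For $q=4/n$, H\"older's inequality yields $\norm{(1-\Phi^2)^{-n/2}\Xi}_{\cL^2}\le C\eta^{1-n}\norm\Xi^{n/2}_{\cH^1}$. Thus \eqref{lin} gives $\norm\Xi_{\cH^1}^2\le C+CD\eta^{1-n}\norm\Xi_{\cH^1}^{n/2}$, and the first estimate follows.
\end{proof}

\subsection{A truncated Bernis inequality}

\begin{lemma}\label{lem:bernis}
Let $K\in(0,\infty]$ and $2<n<3$. There are constants $C$ and $C_\eta$, which may depend on $K$, such that all states satisfy, for $0<\eta,\tau\le1$,
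\begin{equation}\label{bernis}
\norm{\nabla\Phi}_{\cL^6}^6\le C(1+D^2),\qquad\intb\one_{\{1-\Phi^2<\tau\}}|\nabla\Phi|^2\le\big(C\eta^{2/3}+C_\eta\tau^{1/3}\big)(1+D).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A scalar inequality.} Let $\mathcal M$ be $\overline\Om$ or $\Ga$, and let $0<\delta\le1$. Suppose that $u\in H^3(\mathcal M)$ satisfies $u^2<1+\delta$ and
\[
-\Delta u+f(u)=h+h_0,
\]
where $f$ is increasing and Lipschitz, $h\in H^1$ and $h_0\in L^\infty$. Let $H\in C^1(\mathcal M)$ be positive. Let $\bb$ be a Lipschitz field such that $|\bb|\le\eps\sqrt H$ and $\bp=\nabla u-\bb$ is tangential to $\partial\mathcal M$. Put
\[
\omega=1+\delta-u^2,\qquad P=|\bp|^2,\qquad x=(P-H)_+.
\]
We claim that, if $\eps=\eps(n)\in(0,1)$ is small enough,
\begin{equation}\label{scalar}
\int_{\mathcal M}\big(|\nabla u|^6+\omega^{n-4}x^3\big)\le C\int_{\mathcal M}\big(1+\omega^n|\nabla h|^2+|h_0|^3+|\nabla\bb|^3\big),
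\end{equation}
where $C$ depends only on $\mathcal M$, $n$ and $H$.

Let $g=\omega^{n-2}$, with primes denoting derivatives with respect to $u$. Then
\[
-g''=2(n-2)\,\omega^{n-4}\big(\omega+2(3-n)u^2\big)
\]
is comparable to $\omega^{n-4}$. In particular $g\le2$, $|g''|\ge c_0$ and $|g'|^2\le C_0\,g|g''|$, where $c_0,C_0>0$ depend only on $n$. Set $A=\nabla\bp$ and $\by=A^\top\bp=\frac12\nabla P$, so that $|A-A^\top|\le2|\nabla\bb|$. Define
\begin{gather*}
S^2=\one_{\{P>H\}}\big(gx|A|^2+g|\by|^2+|g''|x^2P\big),\qquad R=1+P+(|h_0|+|\nabla\bb|)\sqrt P,\\
\bZ_1=4gx\,\bp,\qquad\bZ_2=g\,\frac{x^2}P\,\bp,\qquad\bZ_3=g'x^2\,\bp.
\end{gather*}
These fields lie in $H^1$, are tangential to $\partial\mathcal M$, and vanish outside $\{P>H\}$. On that set, $\nabla u=\bp+\bb$ and $\nabla x=2\by-\nabla H$ give
\begin{align*}
\tr(A\nabla\bZ_1)&=4gx|A|^2+8g|\by|^2+4g'x\,\by\cdot\bp+\mathcal E,\\
\Div\bp\,\Div\bZ_2&=g\frac{x^2}P(\tr A)^2+2g\Big(\frac{2x}P-\frac{x^2}{P^2}\Big)\tr A\;\by\cdot\bp+g'x^2\tr A+\mathcal E,\\
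\Div\bZ_3&=g''x^2P+4g'x\,\by\cdot\bp+g'x^2\tr A+\mathcal E.
\end{align*}
Up to numerical factors, the errors $\mathcal E$ consist of three groups of terms:
\begin{itemize}[leftmargin=*]
\item $g'x\,\bb\cdot A\bp$, $\ g'x^2P^{-1}\,\bb\cdot\bp\,\tr A$ and $g''x^2\,\bb\cdot\bp$. As $|\bb|\le\eps\sqrt P$ and $x\le P$, these are bounded by $C(n)\eps S(S+R)$.
\item $g\nabla H\cdot A\bp$, $\ gxP^{-1}\nabla H\cdot\bp\,\tr A$ and $g'x\nabla H\cdot\bp$. These are bounded by $C(S+R)$.
\item Terms of size $gx|\nabla\bb|^2$ and $g|\by||\nabla\bb|\sqrt P$, caused by the asymmetry of $A$. These are bounded by $CR(S+R)$.
\end{itemize}
The mixed term in the second identity has modulus at most
\[
4gxP^{-1/2}|\tr A||\by|\le gx^2P^{-1}(\tr A)^2+4g|\by|^2.
\]
Add the first two identities and subtract the third. The displayed terms containing $g'$ cancel, and $\int\Div\bZ_3=0$. For small $\eps(n)$ we obtain
\begin{equation}\label{coer}
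\int\tr(A\nabla\bZ_1)+\int\Div\bp\,\Div\bZ_2\ge\frac12\int S^2-C\int R^2.
\end{equation}

The integrals of $\tr(A\nabla\bZ_1)$ and $\Div\bp\,\Div\bZ_1$ differ by a curvature term. For $\mathcal M=\Ga$ it comes from the Ricci identity, and for $\mathcal M=\overline\Om$ it is the integral over $\Ga$ of the second fundamental form applied to $\bp$ and $\bZ_1$, see \cite[Theorem~3.1.1.1]{Gv}. In both cases it is bounded by $C\int_\Ga gxP$. Since $|\nabla(gxP)|\le CP(1+S)$, the trace inequality in $W^{1,1}$ shows that this is at most $C\int R(S+R)$.

Now let $\bZ=\bZ_1+\bZ_2$, and multiply the equation for $u$ by $-\Div\bZ$. We have $f'(u)\nabla u\cdot\bZ\ge0$, because $|\bb|\le|\bp|$ on $\{P>H\}$. Therefore
\[
\int\Div\bp\,\Div\bZ\le\int|\nabla h||\bZ|+C\int(|h_0|+|\nabla\bb|)|\nabla\bZ|\le C\int\omega^{n/2}|\nabla h|\,S+C\int R(S+R).
\]
Here we used $|\bZ|\le5gx\sqrt P\le C\omega^{n/2}S$ and $|\nabla\bZ|\le C\sqrt P(1+S)$. Together with \eqref{coer}, this yields $\int S^2\le C\int(\omega^n|\nabla h|^2+R^2)$. Finally, $P^3+\omega^{n-4}x^3\le C(1+S^2)$, and for every $\eps'>0$,
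\[
R^2\le\eps'P^3+C_{\eps'}(1+|h_0|^3+|\nabla\bb|^3).
\]
This proves \eqref{scalar}.

\emph{Step 2: Application to \eqref{reg}.} For small $\lambda$, Lemma~\ref{lem:tan} gives $\Phi_\lambda^2\le1+\delta/2$, and thus $|\alpha\psi_\lambda-\phi_\lambda|\le3$. On $\Ga$, apply \eqref{scalar} to $u=\psi_\lambda$ with $\bb=0$, $H=\eta^2$ and the bounded function $h_0=-\alpha\partial_\n\phi_\lambda$. In $\Om$, apply it to $u=\phi_\lambda$ with $h_0=0$ and
\[
\bb=\chi(K)\,\vartheta(\dd/\eta)\,(\alpha\psi_\lambda\circ\Pi-\phi_\lambda)\,\bN,\qquad H=\eta^2+9\eps^{-2}\chi(K)^2\vartheta(\dd/\eta)^2.
\]
The integral $\int_\Om|\nabla\bb|^3\le C_\eta(1+\intb|\nabla\Phi_\lambda|^3)$ is absorbed by the sixth powers in the sum of the two inequalities. Let $\lambda\to0$ and then $\delta\to0$. For $\eta=1$ we obtain the first estimate in \eqref{bernis}. For general $\eta$, we obtain that the integral of $(|\nabla\Phi|^2-\eta^2)_+^3$ over $\{1-\Phi^2<\tau\}$, with the collar $\{\dd<\eta\}$ removed from the bulk, is at most $C_\eta\tau^{4-n}(1+D^2)$. The collar contributes at most $C\eta^{2/3}\norm{\nabla\phi}_{L^6}^2$ to the second integral in \eqref{bernis}. H\"older's inequality completes the proof.
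\end{proof}

\subsection{Compactness and closedness}
From now on, $K$ and $L$ are the parameters of Theorem~\ref{thm}. For $k\in\mathbb N$, put $m_k=m+\frac1k$. Put $K_k=K$ if $K>0$ and $K_k=\frac1k$ if $K=0$, and define $L_k$ likewise. For a state $(\Phi_k,\sM_k)$ with parameter $K_k$, let
\[
\sD_k^2=\intb m_k(\Phi_k)|\nabla\sM_k|^2+\chi(L_k)\int_\Ga(\mu_k-\beta\theta_k)^2.
\]

\begin{proposition}\label{prop:static}
Let $(\Phi_k,\sM_k)$ be states with parameters $K_k$. Suppose that, along a subsequence, $\tE^{K_k}(\Phi_k)$ and $\sD_k$ are bounded and $\Phi_k\wto\Phi$ in $\cH^1$. Then the following holds along this subsequence.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item $\Phi_k\to\Phi$ uniformly, $\Phi\in\cA_K$ has a chemical potential $\sM$, and $\sM_k\wto\sM$ in $H^1_{\rm loc}(\Om_\Phi)\times H^1_{\rm loc}(\Ga_\Phi)$. If $L=0$, then $\mu=\beta\theta$ on $\Ga_\Phi^{\rm ex}$.
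\item $X_i\phi_k\to X_i\phi$ in $L^2(\Om)$ for $0\le i\le d$, and $\psi_k\to\psi$ in $H^1(\Ga)$. If $K>0$, then $\Phi_k\to\Phi$ in $\cH^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Increasing $n$ if necessary, we assume $n=2$ if $K=0$, and $2<n<3$ if $K>0$. By \ref{A4}, $D\le C\sD_k$.

(i) The sequence $\Phi_k$ is bounded in a H\"older space. For $K>0$ this follows from \eqref{bernis}, and for $K=0$ from \eqref{tan} with $\eta=1$ and Lemma~\ref{lem:hold}. So it converges uniformly. If $K=0$, the energy bound gives $\phi=\alpha\psi$ on $\Ga$.

On compact subsets of $\Om_\Phi$ and $\Ga_\Phi$, the functions $\Phi_k$ eventually stay away from $\pm1$. Hence $\nabla\sM_k$ is bounded in $L^2$ there. Moreover, variations of both signs are admissible there, so that
\begin{equation}\label{chemk}
\intb\sM_kZ=a_{K_k}(\Phi_k,Z)+\intb W'(\Phi_k)Z
\end{equation}
for large $k$ and all $Z\in\cH^1$ supported in these sets. For $Z\in\cH^1_{K,\alpha}$ we have $a_{K_k}(\Phi_k,Z)=a_K(\Phi_k,Z)$, and the right-hand side converges. Test functions supported in the interior of $\Om$ show that local averages of $\mu_k$ are bounded. By Poincar\'e's inequality, $\mu_k$ is bounded in $H^1_{\rm loc}(\Om_\Phi)$, including at boundary points. Test functions with prescribed $\zeta_\Ga\in C_c^\infty(\Ga_\Phi)$ then give the same bound for $\theta_k$. Every weak limit satisfies \eqref{chem} and is therefore unique. If $L=0$, we use in addition $\norm{\mu_k-\beta\theta_k}_{L^2(\Ga)}\le k^{-1/2}\sD_k$.

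(ii) Let $K=0$. For every $\eta>0$, \eqref{tan} shows that $X_i\phi_k$ lies within $L^\infty$-distance $\eta$ of a bounded subset of $H^1(\Om)$. So it is precompact in $L^2(\Om)$. The same applies to $X_i\psi_k$.

Let $K>0$. By (i) and \eqref{chemk}, $\Delta\phi_k$ and $\Delta_\Ga\psi_k$ are bounded in $L^2_{\rm loc}$ on $\Om\cap\Om_\Phi$ and $\Ga_\Phi$, respectively. Thus the gradients converge strongly on compact subsets of these sets. By \eqref{bernis} and uniform convergence, the integral of $|\nabla\Phi_k|^2$ outside a suitable such subset is arbitrarily small, uniformly for large $k$. This proves strong convergence in $\cH^1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Assertion (ii) fails for $m=(1-s^2)^n$ with $n>3$. Let $W=0$ and $K=L=\infty$. Let $U_\delta$ be the mollification at scale $\delta$ of the $1$-periodic function that equals $s(1-s)$ on $[0,1]$. Fix $0\ne\xi\in C_c^\infty(\Om;[0,1])$, and put
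\[
\phi=-1+\eps\,\xi(x)\,U_\delta(x_1/\eps),\qquad\mu=-\Delta\phi,\qquad\psi=\theta=0.
\]
This is a state with $D^2\le C(\eps^{n-4}\delta^{n-3}+\eps^{n-2})$. For $\delta=\eps^{1/(n-3)}$ and $\eps\to0$, we have $D\to0$ and $\phi\wto-1$ in $H^1(\Om)$, but $\nabla\phi\not\to0$ in $L^2(\Om)$. The example limits the method; it does not rule out existence.
\end{remark}

\section{Existence of weak solutions}\label{sec:ex}

\subsection{Approximate solutions}
Let $(\mathbf f_i)$ be the basis from Lemma~\ref{lem:basis}, and let $V_k=\operatorname{span}\{\mathbf f_1,\dots,\mathbf f_k\}$. Let $\bu_0^k$ be the $\cL^2$-projection of $\bu_0$ onto $V_k$, and put $\Phi_0^k=(1-\frac1k)\Phi_0$. Then $E^{K_k}_{\rm tot}(\bu_0^k,\Phi_0^k)\to E_{\rm tot}^K(\bu_0,\Phi_0)$.

\begin{proposition}\label{prop:approx}
For every $k$ there are $\bu_k,\Phi_k,\sM_k$ on $[0,\infty)$ with initial values $\bu_0^k,\Phi_0^k$ and the following properties. For all $T>0$,
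\[
\bu_k\in H^1(0,T;V_k),\qquad\Phi_k\in L^\infty(0,T;\cH^1)\cap H^1(0,T;(\cH^1)'),\qquad\sM_k\in L^2(0,T;\cH^1).
\]
Put $\sJ_k=-m_k(\Phi_k)\nabla\sM_k$ and $r_k=\chi(L_k)(\mu_k-\beta\theta_k)$, and let $\cN_k$ be the corresponding form \eqref{defN}. For a.e.\ $t$, the pair $(\Phi_k,\sM_k)$ is a state with parameter $K_k$, and
\begin{align}
\langle\partial_t\Phi_k,Z\rangle&=\intb(\Phi_k\bu_k+\sJ_k)\cdot\nabla Z+\int_\Ga r_k(\beta\zeta_\Ga-\zeta)&&\text{for }Z\in\cH^1,\label{k:phi}\\
\frac d{dt}\intb\varrho(\Phi_k)\bu_k\cdot\hu&=\cN_k(\hu)+\kappa\int_\Ga r_k\,\bw_k\cdot\hw&&\text{for }\hu\in V_k.\label{k:u}
\end{align}
Moreover, \eqref{EIkin} and \eqref{EIfree}, with $K_k,L_k,m_k$ in place of $K,L,m$, hold with equality for all $0\le s\le t$.
\end{proposition}

\begin{proof}
We omit the index $k$ on the unknowns. Extend $m_k,\nu,\gamma$ to continuous functions that are bounded and uniformly positive, and keep $\varrho$ affine on $\R$.

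\emph{Step 1: Galerkin scheme.} Let $\mathcal Z_l$ be the product of the spans of the first $l$ eigenfunctions of the Neumann Laplacian and of $\Delta_\Ga$. The $\cL^2$-projection onto $\mathcal Z_l$ is also $\cH^1$-orthogonal. For small $\lambda>0$, we seek $\bu(t)\in V_k$ and $\Phi(t),\sM(t)\in\mathcal Z_l$, with $\bu(0)=\bu_0^k$ and $\Phi(0)$ the projection of $\Phi_0^k$. We require \eqref{k:phi} and
\begin{equation}\label{G:mu}
\intb(\sM+c\Phi)Z=a_{K_k}(\Phi,Z)+\intb W'_{0,\lambda}(\Phi)Z
\end{equation}
for $Z\in\mathcal Z_l$. For $\hu\in V_k$, we require
\begin{multline}\label{G:u}
\intb\big(\varrho\,\partial_t\bu+\tfrac12\partial_t\varrho\,\bu\big)\cdot\hu+\frac12\intb\big((\sQ\cdot\nabla)\bu\cdot\hu-(\sQ\cdot\nabla)\hu\cdot\bu\big)\\
+\intb2\nu\D\bu:\D\hu+\int_\Ga\gamma\,\bw\cdot\hw=-\intb\Phi\nabla\sM\cdot\hu.
\end{multline}
Let $\varrho_*>0$ be the minimum of $\rho$ and $\sigma$ on $[-1,1]$. As long as
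\begin{equation}\label{pos}
\intb\varrho(\Phi)|\hu|^2>\tfrac12\varrho_*\norm\hu_{\cL^2}^2\qquad\text{for all }\hu\in V_k\setminus\{0\},
\end{equation}
this is an ordinary differential system, which is locally solvable by Peano's theorem. Testing with $\sM$, $\partial_t\Phi$ and $\bu$ gives the energy identity with $W_{0,\lambda}$ in place of $W_0$. For $l\ge l_0(\lambda)$, the initial energy is bounded independently of $l$ and $\lambda$. Since $W_{0,\lambda}(s)\ge\frac1{2\lambda}(|s|-1)_+^2-C$, it follows that
\[
\norm{(|\Phi|-1)_+}_{\cL^2}^2\le C\lambda.
\]
The space $V_k\subset L^\infty$ is finite-dimensional. Hence, for small $\lambda$, \eqref{pos} holds initially and persists with $\frac34$ in place of $\frac12$. The solution is therefore global.

\emph{Step 2: The limits $l\to\infty$ and $\lambda\to0$.} The energy identity bounds $\bu$ in $L^\infty(0,T;V_k)$, $\Phi$ in $L^\infty(0,T;\cH^1)$ and $|\sM|_{L_k}$ in $L^2(0,T)$. By comparison, $\partial_t\Phi$ is bounded in $L^2(0,T;(\cH^1)')$, and then $\partial_t\bu$ is bounded in $L^2(0,T;V_k)$ by \eqref{G:u} and \eqref{pos}. These bounds are independent of $l$ and $\lambda$.

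For fixed $\lambda$, locally constant test functions in \eqref{G:mu} control the means of $\sM$. Thus, along a subsequence $l\to\infty$, $\sM$ converges weakly in $L^2(0,T;\cH^1)$, and $(\bu,\Phi)$ converges strongly in $C([0,T];V_k\times\cL^2)$. The traces of $\phi$ converge strongly as well. Every term in the equations is linear in the weakly convergent quantities, so \eqref{k:phi}, \eqref{G:mu} and \eqref{G:u} hold in the limit, now for all $Z\in\cH^1$.

By convexity, \eqref{G:mu} implies
\begin{equation}\label{VI}
\tE_\lambda^{K_k}(\Phi)+\intb(\sM+c\Phi)(Z-\Phi)\le\tE^{K_k}(Z)\qquad\text{for all }Z\in\cA_{K_k}.
\end{equation}
The masses are conserved and $|\Phi_0^k|\le1-\frac1k$. So Lemma~\ref{lem:mean} bounds $\sM$ in $L^2(0,T;\cH^1)$ independently of $\lambda$. We let $\lambda\to0$ with the same modes of convergence. Lower semicontinuity in the time-integrated form of \eqref{VI} shows that the limit is a state for a.e.\ $t$.

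\emph{Step 3: Energy identities and conservative form.} Testing \eqref{G:u} with $\bu$ gives \eqref{EIkin} with equality. Regard $\tE^{K_k}$ as a convex lower semicontinuous functional on the Hilbert space $(\cH^1)'$. By the chain rule \cite[Lemme~3.3]{Br}, $\tE^{K_k}(\Phi)$ is absolutely continuous, with derivative $\langle\partial_t\Phi,\sM+c\Phi\rangle$. Hence \eqref{k:phi} with $Z=\sM$ gives \eqref{EIfree} with equality.

Next, \eqref{k:phi} with $Z=\frac12\varrho'\bu\cdot\hu$ reads
\[
\tfrac12\langle\partial_t\varrho,\bu\cdot\hu\rangle=\frac12\intb\sQ\cdot\nabla(\bu\cdot\hu)+\kappa\int_\Ga r\,\bw\cdot\hw.
\]
Adding this to \eqref{G:u} yields \eqref{k:u}, provided that
\begin{equation}\label{kort}
-\intb\Phi\nabla\sM\cdot\hu=\intb\nabla\Phi\otimes\nabla\Phi:\nabla\hu.
\end{equation}
To prove \eqref{kort}, let $Y_s$ be the flow of $\hv$. It consists of $C^1$-diffeomorphisms of $\overline\Om$ that preserve both volume and surface measure. Composition with $Y_s$ therefore changes only the gradient terms of $\tE^{K_k}$. The function $s\mapsto\tE^{K_k}(\Phi\circ Y_s)-\intb(\sM+c\Phi)\,\Phi\circ Y_s$ is minimal at $s=0$, and the vanishing of its derivative there is \eqref{kort}.
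\end{proof}

\subsection{Uniform estimates}
In what follows, constants are independent of $k$ but may depend on $T\ge2$. Put $\sA_k=-\sqrt{m_k(\Phi_k)}\nabla\sM_k$. The energy identities and \eqref{korn} give, with $C$ independent of $T$,
\begin{equation}\label{bounds}
\sup_t\big(\norm{\bu_k}_{\cL^2}+\norm{\Phi_k}_{\cH^1}+\tE^{K_k}(\Phi_k)\big)+\int_0^\infty\big(\norm{\bu_k}_{\cH^1}^2+\norm{\sA_k}_{\cL^2}^2+\norm{\sJ_k}_{\cL^2}^2+\sD_k^2\big)\le C.
\end{equation}
If $L>0$, then $r_k$ is bounded in $L^2(\Sigma)$. The following substitute holds for all $L$. It is an instance of parabolic trace theory, cf.\ \cite{LM}.

\begin{lemma}\label{lem:flux}
For all $f\in\cY$, we have $\big|\int_0^T\!\int_\Ga r_kf\big|\le C\norm f_\cY$.
\end{lemma}

\begin{proof}
Omit the index $k$. Outside $(0,T)$, extend $r$ and $\mathbf q=\phi\bv+\bj$ by zero, and $\phi$ by its values at $0$ and $T$. Fix $\pi\in C_c^\infty(\R)$ with $\pi=1$ on $[0,T]$. Let $\cF$ be the Fourier transform in time, with dual variable $\tau$. By \eqref{k:phi},
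\[
\int_\Ga\cF r\;\zeta=\int_\Om\big(\cF\mathbf q\cdot\nabla\zeta+\cF(\pi'\phi)\zeta-i\tau\cF(\pi\phi)\zeta\big)\qquad\text{for }\zeta\in H^1(\Om).
\]
The function $R(\tau)=\norm{\cF\mathbf q}_{L^2}+\norm{\cF(\pi'\phi)}_{L^2}+\norm{\cF(\pi\phi)}_{H^1}$ is bounded in $L^2(\R)$. Taking $\zeta\in H^1_0(\Om)$ gives $|\tau|\norm{\cF(\pi\phi)}_{H^{-1}}\le CR$. The interpolation inequality $\norm\cdot_{L^2(\Om)}^2\le C\norm\cdot_{H^1(\Om)}\norm\cdot_{H^{-1}(\Om)}$ from \cite[Chapter~1, \S12]{LM} then gives $|\tau|^{1/2}\norm{\cF(\pi\phi)}_{L^2}\le CR$.

Given $g\in H^{1/2}(\Ga)$, choose $\zeta=\vartheta\big((1+|\tau|)^{1/2}\dd\big)\,e^{-\dd\sqrt{-\Delta_\Ga}}g$ in collar coordinates. Then
\[
\Big|\int_\Ga\cF r\;g\Big|\le CR\big(\norm\zeta_{H^1}+|\tau|^{1/2}\norm\zeta_{L^2}\big)\le CR\big(\norm g_{H^{1/2}(\Ga)}+|\tau|^{1/4}\norm g_{L^2(\Ga)}\big).
\]
Plancherel's theorem concludes the proof.
\end{proof}

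\begin{lemma}\label{lem:time}
For $0<h\le1$, we have $\Theta(h):=\norm{\delta_h(\one_{(0,T)}\bu_k)}_{L^2(\R;\cL^2)}\le Ch^{2/7}$.
\end{lemma}

\begin{proof}
Omit the index $k$, and extend $\bu$ by zero outside $(0,T)$. The number $B=\sup_{h\le1}h^{-2/7}\Theta(h)$ is finite, since $\bu\in H^1(0,T;V_k)$. Fix $h$, and write $\Theta=\Theta(h)$ and $\Lambda=h^{-2/7}$. With $S_\Lambda$ from Lemma~\ref{lem:basis}, put
\[
\bz=(\bz_\Om,\bz_\Ga)=\one_{(0,T-h)}S_\Lambda\delta_h\bu,\qquad f=\bu\cdot\bz,\qquad\overline g(t)=\int_{t-h}^tg\quad\text{for any function }g.
\]
Then $\bz(t)\in V_k$, and $\overline\bz$, $\overline f$ are supported in $[0,T]$. In mixed norms, the time variable comes first. Lemma~\ref{lem:basis} and \eqref{bounds} give
\[
\norm\bz_{L^\infty\cL^\infty}\le C\Lambda^{3/2},\qquad\norm\bz_{L^2\cL^\infty}\le C\Lambda^{3/2}\Theta,\qquad\norm\bz_{L^2W^{1,\infty}}\le C\Lambda^{5/2}\Theta.
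\]
Note that $h\Lambda^{3/2}=h^{4/7}$ and $h\Lambda^{5/2}=h^{2/7}$. As $\bu$ is bounded in $L^\infty\cL^2\cap L^2\cH^1$, the product rule yields
\begin{equation}\label{t1}
\norm{\overline\bz}_{L^2W^{1,\infty}}+\norm{\overline f}_{L^2\cH^1}+\norm{\bw\cdot\overline\bz_\Ga}_{L^2H^1(\Ga)}\le C\big(h^{4/7}+h^{2/7}\Theta\big).
\end{equation}
Moreover, $\norm{\delta_\tau\overline g}_{L^2}\le2\min(\tau,h)\norm g_{L^2}$. Hence, for $0<\tau\le1$,
\[
\norm{\delta_\tau\overline f_\Ga}_{L^2L^2}+\norm{\delta_\tau(\bw\cdot\overline\bz_\Ga)}_{L^2L^2}\le C\min(\tau,h)\Lambda^{3/2}\Theta+C\,\Theta(\tau)\,h^{4/7}.
\]
We have $\int_0^1\tau^{-3/2}\min(\tau,h)^2\,d\tau\le Ch^{3/2}$, and $h^{3/4}\Lambda^{3/2}=h^{9/28}\le h^{2/7}$. We also have $\int_0^1\tau^{-3/2}\Theta(\tau)^2\,d\tau\le CB^2$. Therefore
\begin{equation}\label{t2}
\norm{\overline f_\Ga}_\cY+\norm{\bw\cdot\overline\bz_\Ga}_\cY\le C\big((1+B)h^{4/7}+h^{2/7}\Theta\big).
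\end{equation}

Since $\delta_h(\varrho\bu)=\varrho(\cdot+h)\delta_h\bu+\delta_h\varrho\,\bu$, we have
\[
\varrho_*\int_0^{T-h}\norm{\delta_h\bu}_{\cL^2}^2\le\int_0^{T-h}\!\!\intb\Big(\varrho(\cdot+h)\,\delta_h\bu\cdot(\delta_h\bu-\bz)+\delta_h(\varrho\bu)\cdot\bz-\delta_h\varrho\,f\Big).
\]
By Lemma~\ref{lem:basis}, the first term contributes at most $C\Theta/\Lambda=Ch^{2/7}\Theta$. By \eqref{k:u}, \eqref{k:phi} and Fubini's theorem, the other two contribute
\[
\int_0^T\Big(\cN(\overline\bz)+\kappa\int_\Ga r\,\bw\cdot\overline\bz_\Ga-\intb\varrho'(\Phi\bu+\sJ)\cdot\nabla\overline f-2\kappa\int_\Ga r\,\overline f_\Ga\Big).
\]
The tensor in \eqref{defN} is bounded in $L^2(0,T;\cL^1)$, and $\Phi\bu+\sJ$ is bounded in $L^2(0,T;\cL^2)$. So this expression is controlled by \eqref{t1}, \eqref{t2} and Lemma~\ref{lem:flux}. The two end intervals contribute at most $Ch$ to $\Theta^2$. Altogether,
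\[
\Theta(h)^2\le C(1+B)h^{4/7}+Ch^{2/7}\Theta(h).
\]
Dividing by $h^{4/7}$ and taking the supremum gives $B^2\le C(1+B)$. Hence $B\le C$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: Compactness.} By \eqref{k:phi}, $\partial_t\Phi_k$ is bounded in $L^2(0,\infty;(\cH^1_{0,\beta})')$, and $\cH^1_{0,\beta}$ is dense in $\cL^2$. We apply the compactness theorems of \cite{Si1}, together with \eqref{bounds} and Lemmas~\ref{lem:flux} and~\ref{lem:time}. Along a subsequence, and for all $T$,
\begin{align*}
&\Phi_k\to\Phi\text{ in }C([0,T];\cL^2),&&\Phi_k(t)\wto\Phi(t)\text{ in }\cH^1\text{ for every }t,\\
&\bu_k\to\bu\text{ in }L^2(0,T;\cL^2),&&\bu_k\wto\bu\text{ in }L^2(0,\infty;\cV^1),\\
&\sA_k\wto\sA\text{ in }L^2(0,\infty;\cL^2),&&r_k\wto r\text{ in }\cY_T'.
\end{align*}
If $L>0$, then $r_k\wto r$ in $L^2(\Sigma)$. The limit $\Phi$ is weakly continuous with values in $\cA_K$, and $\Phi(0)=\Phi_0$. The traces of $\phi_k$ converge strongly, and $\sJ_k\wto\sJ:=\sqrt{m(\Phi)}\,\sA$ in $L^2(0,\infty;\cL^2)$. Assertion (a) follows from Lemma~\ref{lem:time}. By \eqref{Yconv},
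\begin{equation}\label{wY}
\one_{(0,T)}\bw_k\to\one_{(0,T)}\bw\qquad\text{in }\cY.
\end{equation}

\emph{Step 2: Constitutive laws.} For a.e.\ $t$, Fatou's lemma provides a subsequence on which $\sD_k(t)$ is bounded, and Proposition~\ref{prop:static} applies to every such subsequence. Thus $\Phi(t)$ is continuous and has a chemical potential $\sM(t)$, with $\mu=\beta\theta$ on $\Ga^{\rm ex}_{\Phi(t)}$ if $L=0$. Along every such subsequence, $\sJ_k(t)$ is bounded in $\cL^2$ and converges weakly to $-m(\Phi)\nabla\sM$ on $\Om_{\Phi(t)}\times\Ga_{\Phi(t)}$.

Apply Lemma~\ref{lem:select} to $g_k(t)=\intb\one_{\{|\Phi(t)|<1\}}\sJ_k(t)\cdot\boldsymbol\xi$, with $\boldsymbol\xi$ in a countable dense set of $\cL^2$. Comparison with the weak limit $\sJ$ gives the first law in \eqref{laws}. If $0<L<\infty$, the same argument applied to $r_k$ on $\Ga^{\rm ex}_{\Phi(t)}$ gives the second.

\emph{Step 3: The capillary force.} Apply Lemma~\ref{lem:select} to the squared norms of the differences in Proposition~\ref{prop:static}(ii). This shows that $X_i\phi_k$, $0\le i\le d$, and $\nabla_\Ga\psi_k$ converge strongly in $L^2(0,T;L^2)$. If $K>0$, it also gives
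\begin{equation}\label{strong}
\Phi_k\to\Phi\qquad\text{in }L^2(0,T;\cH^1).
\end{equation}
For $K=0$, insert \eqref{split} into $\nabla\phi_k\otimes\nabla\phi_k:\nabla\hv$, where $\hu\in\cV^3$. Each resulting term contains a strongly convergent factor, except for
\[
(\bN\phi_k)^2\;\bN\cdot(\nabla\hv)\bN.
\]
Here $\bN\phi_k=X_0\phi_k/\dd$ converges strongly away from $\Ga$ and is bounded in $L^2$. The coefficient $\bN\cdot(\nabla\hv)\bN$ is continuous, and on $\Ga$ it equals $\Div\hv-\Div_\Ga\hw=0$. So the integral of this term converges too.

\emph{Step 4: The equations and the initial velocity.} We can now pass to the limit in \eqref{k:phi} and \eqref{k:u}. For the exchange term we use \eqref{wY} and $r_k\wto r$ in $\cY_T'$. Since $\bigcup_kV_k$ is dense in $\cV^3$, we obtain \eqref{wf:u} and \eqref{wf:phi}.

For $0\le s<t\le T$ and $k\ge i$, \eqref{k:u} and Lemma~\ref{lem:flux} give
\[
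\Big|\Big[\intb\varrho(\Phi_k)\bu_k\cdot\mathbf f_i\Big]_s^t\Big|\le C_i\big(|t-s|^{1/2}+\norm{\one_{(s,t)}\bw_k}_\cY\big).
\]
By \eqref{bounds}, Lemma~\ref{lem:time} and \eqref{Yconv}, the right-hand side tends to zero with $t-s$, uniformly in $k$. Along a further subsequence, the functions $t\mapsto\intb\varrho(\Phi_k)\bu_k\cdot\mathbf f_i$ therefore converge locally uniformly for every $i$. Since $\varrho\ge\varrho_*$, an element $\bu^*\in\cV^0$ is determined by the numbers $\intb\varrho(\Phi(t))\bu^*\cdot\mathbf f_i$. Hence, after modifying $\bu$ on a null set of times, $\bu_k(t)\wto\bu(t)$ in $\cL^2$ for every $t$, and $\bu(0)=\bu_0$. The same uniqueness argument, applied to $\bu(t_j)$ with $t_j\to t$, shows that $\bu$ is weakly continuous.

\emph{Step 5: Energy inequalities.} Add the two energy identities of Proposition~\ref{prop:approx}. The energy at any time $t$ and the dissipation are lower semicontinuous under the above convergences, and the initial energies converge. This proves \eqref{EI} for $s=0$. If $K>0$, then \eqref{strong} and the strong convergence of $\bu_k$ imply that the energies converge for a.e.\ $s$ along a subsequence. Together with \eqref{bernis}, this proves (b).

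\emph{Step 6: Positive mobilities.} Assume the hypotheses of (c). As $\cK$ is finite-dimensional, \eqref{mass} shows that Lemma~\ref{lem:mean} applies to $(\Phi_k,\sM_k)$ with $\eps$ independent of $k$ and $t$. Hence $\norm{\sM_k}_{\cH^1}\le C(1+\sD_k)$. Along a subsequence, $\sM_k$ converges weakly in $L^2(0,T;\cH^1)$ for all $T$. The limit $\sM$ lies in $L^2_{\rm uloc}([0,\infty);\cH^1_{L,\beta})$ and satisfies \eqref{laws} on all of $Q$ and $\Sigma$. For $Z\in\cA_K$ we have
\[
\tE^{K_k}(\Phi_k)+\intb(\sM_k+c\Phi_k)(Z-\Phi_k)\le\tE^{K_k}(Z)=\tE^K(Z).
\]
Integrating in time and using lower semicontinuity, we get $\sM+c\Phi\in\partial\tE^K(\Phi)$ for a.e.\ $t$. In particular, $\sM$ extends the chemical potential of Step~2.

The choice $Z=\Phi(t)$ gives $\limsup_k\int_0^T\tE^{K_k}(\Phi_k)\le\int_0^T\tE^K(\Phi)$. Combined with pointwise lower semicontinuity, this shows that the free energies converge in $L^1(0,T)$. The terms $\int_s^t\intb\Phi_k\bu_k\cdot\nabla\sM_k$ converge as well. So \eqref{EIkin} and \eqref{EIfree} follow as in Step~5.
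\end{proof}

\section{The exchange flux in the pure phases}\label{sec:pure}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
We first show that, for small $\tau$,
\begin{equation}\label{flat}
\int_0^T\!\!\int_{\{1-\psi^2<\tau\}}|\nabla_\Ga\psi|^2\le C\tau^{2-n},\qquad\int_0^T\!\!\int_{\{\dd<\tau\}}(1+|\nabla\phi|^2)\le C\tau^{2-n}\quad\text{if }K>0.
\end{equation}
For $n\ge2$ this follows from the energy bound. Let $1\le n<2$. By \eqref{tan},
\[
\int_{\{1-\psi_k^2<\tau\}}|\nabla_\Ga\psi_k|^2\le C\eta^2+C\tau^2\eta^{-\frac{2n+4}{4-n}}(1+\sD_k^2).
\]
For $\eta=\tau^{(4-n)/6}$, the right-hand side is at most $C\tau^{(4-n)/3}(1+\sD_k^2)$, and $\frac{4-n}3\ge2-n$. If $K>0$, then \eqref{split} and \eqref{tan} with $\eta=1$ bound $|\nabla\phi_k|$ by a function that is bounded in $L^2(0,T;H^1(\Om))$. The square of such a function has integral at most $C\tau\le C\tau^{2-n}$ over $\{\dd<\tau\}\times(0,T)$. Letting $k\to\infty$ proves \eqref{flat}.

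Let $b(s)=\int_0^s\vartheta((1-s'^2)/\tau)\,ds'$. Then $|b|\le C\tau$ and $|b''|\le C/\tau$ on $[-1,1]$, and $b'\to\one_{\{|s|=1\}}$ pointwise as $\tau\to0$. Since $r\in L^2(\Sigma)$, we have $\partial_t\Phi\in L^2(0,T;(\cH^1)')$. So we may test \eqref{wf:phi} with $(0,b'(\psi)\xi)$, where $\xi\in C_c^\infty(\overline\Om\times(0,T))$. The chain rule gives
\[
\beta\int_\Sigma r\,b'(\psi)\xi=-\int_\Sigma b(\psi)(\partial_t\xi+\bw\cdot\nabla_\Ga\xi)-\int_\Sigma\bj_\Ga\cdot\nabla_\Ga(b'(\psi)\xi).
\]
The first integral on the right is $O(\tau)$. On $\{1-\psi^2<\tau\}$ we have $|\bj_\Ga|\le C\tau^{n/2}|\sA_\Ga|$, and $\bj_\Ga=0$ where $|\psi|=1$. By \eqref{flat}, the second integral is bounded by $C\norm{\sA_\Ga}_{L^2(\{0<1-\psi^2<\tau\})}$, which tends to zero. Hence $\beta r=0$ a.e.\ on $\{|\psi|=1\}$.

If $K>0$, test with $(b'(\phi)\vartheta(\dd/\tau)\xi,0)$ instead. The terms containing $b(\phi)$ are bounded by $C\int_0^T\!\int_{\{\dd<\tau\}}(1+|\bv|)$. By \eqref{flat}, the flux term is bounded by $C\norm{\sA_\Om}_{L^2(\{\dd<\tau\})}$. Both bounds tend to zero, so $r=0$ a.e.\ on $\Sigma\cap\{|\phi|=1\}$. If $K=0$, this set is contained in $\{|\psi|=1\}$, and $\beta\ne0$ by assumption. This proves the claim in all cases.
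\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first lemma provides the Galerkin basis. Its proof uses a boundary-layer extension of Hopf's type.

\begin{lemma}\label{lem:basis}
There is an orthonormal basis $(\mathbf f_i)$ of $\cV^0$ that is also an orthogonal basis of $\cV^3$. For $\Lambda\ge1$, the $\cL^2$-projection $S_\Lambda$ onto $\operatorname{span}\{\mathbf f_i:\norm{\mathbf f_i}_{\cH^3}\le\Lambda^3\}$ satisfies, for $\bu\in\cV^1$,
\[
\norm{\bu-S_\Lambda\bu}_{\cL^2}\le C\Lambda^{-1}\norm\bu_{\cH^1},\qquad\norm{S_\Lambda\bu}_{\cL^\infty}+\Lambda^{-1}\norm{\nabla S_\Lambda\bu}_{\cL^\infty}\le C\Lambda^{3/2}\norm\bu_{\cL^2}.
\]
\end{lemma}

\begin{proof}
For a smooth tangential field $\mathbf g$ on $\Ga$, put $\widetilde{\mathbf g}=\mathbf g\circ\Pi$ and
\[
\mathcal B_\Lambda\mathbf g=\Div\Big(\dd\,\vartheta(\Lambda\dd)\big(\widetilde{\mathbf g}\otimes\nabla\dd-\nabla\dd\otimes\widetilde{\mathbf g}\big)\Big).
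\]
This field is divergence-free by antisymmetry, it equals $\mathbf g$ on $\Ga$, and
\begin{equation}\label{hopf}
\norm{\mathcal B_\Lambda\mathbf g}_{H^j(\Om)}\le C\sum_{i=0}^{j+1}\Lambda^{j-i-1/2}\norm{\mathbf g}_{H^i(\Ga)}.
\end{equation}
Given $\bu\in\cV^0$, mollify both components at scale $1/\Lambda$, using an extension operator and charts. Then apply the Helmholtz projections of $\Om$ and $\Ga$, which are bounded on every $H^j$. This gives a smooth pair $\bu'=(\bv',\bw')\in\cV^0$. With $\mathbf g=\bw'-\bv'|_\Ga$, the pair $(\bv'+\mathcal B_{\Lambda'}\mathbf g,\bw')$ lies in $\cV^3$ for every $\Lambda'\ge1$. Letting $\Lambda'\to\infty$ and then $\Lambda\to\infty$, we see that $\cV^3$ is dense in $\cV^0$. The embedding is compact, so the spectral theorem provides the basis.

Now let $\bu\in\cV^1$ with $\norm\bu_{\cH^1}=1$. Then $\norm{\bu-\bu'}_{\cL^2}\le C\Lambda^{-1}$, and $\norm{\bu'}_{\cH^j}\le C_j\Lambda^{j-1}$ for $j\ge1$. Since $\bv|_\Ga=\bw$, the multiplicative trace inequality gives $\norm{\mathbf g}_{H^i(\Ga)}\le C_i\Lambda^{i-1/2}$ for all $i\ge0$. By \eqref{hopf}, the pair $\bu''=(\bv'+\mathcal B_\Lambda\mathbf g,\bw')\in\cV^3$ satisfies $\norm{\bu-\bu''}_{\cL^2}\le C\Lambda^{-1}$ and $\norm{\bu''}_{\cH^3}\le C\Lambda^2$. Hence
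\[
\norm{\bu-S_\Lambda\bu}_{\cL^2}\le\norm{\bu-\bu''}_{\cL^2}+\Lambda^{-3}\norm{\bu''}_{\cH^3}\le C\Lambda^{-1}.
\]
Finally, $\norm{S_\Lambda\bu}_{\cH^j}\le C\Lambda^j\norm\bu_{\cL^2}$ holds for $j=0,3$, and for $j=1,2$ by interpolation. Agmon's inequality $\norm\cdot_{L^\infty}^2\le C\norm\cdot_{H^1}\norm\cdot_{H^2}$ gives the remaining estimates.
\end{proof}

The next lemma is an anisotropic Morrey inequality.

\begin{lemma}\label{lem:hold}
We have $\norm f_{C^{0,1/10}(\overline\Om)}\le C\big(\norm f_{H^1(\Om)}+\sum_{i=0}^d\norm{X_if}_{L^6(\Om)}\big)$.
\end{lemma}

\begin{proof}
Assume that the bracket equals $1$. Away from $\Ga$, the function $f$ is bounded in $W^{1,6}$. In collar coordinates, its tangential gradient is bounded in $L^6$ and its normal derivative in $L^2$. Consider a cylinder of tangential radius $s$ and normal length $s^{5/2}$. Its volume is at least a multiple of $s^{9/2}$. By Poincar\'e's inequality, the mean oscillation of $f$ over it is at most
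\[
Cs\,(s^{9/2})^{-1/6}+Cs^{5/2}(s^{9/2})^{-1/2}=Cs^{1/4}.
\]
Campanato's telescoping argument gives the H\"older exponent $\frac14$ in the tangential directions and $\frac1{10}$ in the normal direction.
\end{proof}

The last lemma transfers convergence at fixed times to convergence in time.

\begin{lemma}\label{lem:select}
Let $\sD_k\ge0$ be bounded in $L^2(0,T)$, and let $g_k$ be measurable with $|g_k|\le C(1+\sD_k)$. Suppose that, for a.e.\ $t$, $g_k(t)$ converges to the same number $g(t)$ along all subsequences on which $\sD_k(t)$ is bounded. Then $g_k\to g$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\liminf_k\sD_k\in L^2(0,T)$. Choosing successively the smallest indices with $\sD_k(t)\le1+\liminf_j\sD_j(t)$, we see that $g$ is measurable and lies in $L^2(0,T)$. For fixed $R$, dominated convergence gives $(g_k-g)\one_{\{\sD_k\le R\}}\to0$ in $L^1(0,T)$. The set $\{\sD_k>R\}$ has measure at most $C/R^2$, so it contributes at most $C/R$.
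\end{proof}

\end{document}
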